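\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\bphi}{\bar\phi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Coleman--Mermin--Wagner theorem\\ for lattice QED, lattice QCD,\\ and the Nambu--Jona-Lasinio model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Euclidean lattice gauge theories with dynamical staggered fermions, a class which contains lattice QED, lattice QCD and the Nambu--Jona-Lasinio model. We prove that in two dimensions, and on slabs, their continuous chiral and flavour symmetries are not spontaneously broken, for any compact gauge group and any finite coupling. The chiral condensate is bounded by a power of the fermion mass, and charged correlations of the massless theory by an inverse power of the distance. The proof rests on a Gaussian domination bound for the symmetry currents, which we derive from reflection positivity. It requires neither a small parameter nor a positive measure, so that a $\theta$-term is allowed. The bound holds in every dimension. For two degenerate staggered flavours it implies that, whenever chiral symmetry is broken, the square of the second-moment pion mass is comparable to the quark mass.
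\end{abstract}

\section{Introduction}

This paper concerns Euclidean lattice gauge theories with dynamical staggered fermions. Three standard models belong to this class: \textit{lattice QED}, \textit{lattice QCD} and the \textit{Nambu--Jona-Lasinio model}. We prove a \textit{Coleman--Mermin--Wagner theorem} which covers all of them at every finite coupling. It excludes the spontaneous breaking of continuous chiral symmetry in two dimensions, with polynomial bounds.

\subsection{Main results}

We first describe what is expected of each model and what we prove about it.

\paragraph{Lattice QED.}
Two-dimensional QED, the Schwinger model, is a standard testing ground for lattice fermions. With staggered fermions of mass $m=0$ it has an exact $U(1)$ chiral symmetry, whose order parameter is the chiral condensate $\Sigma(m)$. In the continuum with $N_f\ge2$ flavours, bosonisation predicts $\Sigma(m)\asymp m^{(N_f-1)/(N_f+1)}$ \cite{Smilga}. Lattice studies regularly appeal to the theorems of Mermin and Wagner \cite{MW} and of Coleman \cite{Coleman} for the vanishing of the condensate, see for example \cite{DH}. Neither theorem applies to the Euclidean lattice model, and we know of no earlier proof at any finite non-zero gauge coupling.

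Theorem \ref{thm:main} shows that $|\Sigma(m)|\le Cm^\gamma$ for some $\gamma>0$, uniformly in the volume, at every inverse coupling $\beta>0$. It also gives polynomial decay of charged correlations at $m=0$. It remains valid in the presence of a $\theta$-term, where the weights are complex.

\paragraph{Lattice QCD.}
For non-abelian groups the question is more delicate, since two-dimensional QCD is predicted to have a non-zero condensate in the limit of infinitely many colours \cite{Zhitnitsky}. Theorem \ref{thm:main} rules this out on the lattice for every finite number of colours and flavours, and in fact for every compact group and every representation. It also applies to three-dimensional theories at positive temperature. As a consequence the spectral density of the Dirac operator vanishes at the origin, in an integrated sense, at a polynomial rate (Corollary \ref{cor:dirac}).

In four dimensions chiral symmetry is expected to break, and the relation of Gell-Mann, Oakes and Renner \cite{GMOR} predicts that the pion mass $M$ satisfies $M^2\asymp m$. Theorem \ref{thm:pion} gives
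\[
c\,m\,\Sigma(m)\le M^2\le C\,m/\Sigma(m)
\]
for the second-moment mass in the theory with two staggered flavours, in every dimension. The predicted scaling therefore holds at every $\beta>0$ at which the condensate stays positive. We do not prove that it stays positive.

\paragraph{The Nambu--Jona-Lasinio model.}
We allow a chirally invariant four-fermion interaction of any strength. When the gauge group is trivial this gives the lattice Nambu--Jona-Lasinio model. For two-dimensional models of this type the expansion in the inverse number of flavours suggests symmetry breaking, and Witten argued that the apparent order is replaced by polynomial decay \cite{Witten}. Theorem \ref{thm:main} proves an upper bound of this form at all couplings.

\subsection{Discussion}

\paragraph{Mermin--Wagner theorem and Grassmann variables.}
The classical lattice proofs \cite{DS,ISV,McS,Pfister} deform a configuration by a slowly varying rotation and compare two positive weights. Here the symmetry acts on Grassmann variables only. Integrating them out may leave a positive measure on gauge fields, but the symmetry acts trivially on that measure. Nor is its positivity expected to suffice: in the quenched Schwinger model the condensate is predicted to diverge \cite{DHNS}. The quantum proofs \cite{KT,MW} need a local Hamiltonian at positive temperature, whereas a Euclidean theory on $\Z^2$ describes a ground state and is given by a transfer matrix. Coleman's argument uses Lorentz invariance.

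We use the complex rotations of McBryan and Spencer \cite{McS}. A rotation by the imaginary angle $a=(a_x)$ twists each edge of the lattice by the increment of $a$. The difficulty is to show that this multiplies the partition function by at most $\exp(K\sum|\nabla a|^2)$ when no pointwise comparison of weights is available. This is our central estimate, Theorem \ref{thm:GD}.

We take $a$ constant on blocks of side two, so that twisted edges come in pairs which are opposite sides of a plaquette. Reflection through the middle of this plaquette turns its weight into a positive operator. To first order the twist perturbs this operator by an anti-Hermitian one, as in the argument of Koma and Tasaki \cite{KT} for Hamiltonians. We deduce that, within the Cauchy--Schwarz inequality of reflection positivity, a twist $b$ can be traded for a change of order $b^2$ in the gauge action of the plaquette (Lemma \ref{lem:twist}). Such changes are then removed by repeated reflections.

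Reflection positivity for gauge fields and fermions is due to Osterwalder and Seiler \cite{OS}; for staggered fermions see \cite{SS,STW}. The maximisation arguments by which we iterate reflections follow the classical proofs of Gaussian domination and of the chessboard estimate \cite{FILS,FSS}. We prove the versions that we need.

\paragraph{Overview of related results.}
At infinite gauge coupling, $\beta=0$, the links can be integrated exactly. In this limit Salmhofer and Seiler \cite{SS} proved an infrared bound and chiral long-range order for $U(N)$, $N\le4$, in dimension $d\ge4$. For $U(1)$ with one massless staggered field the same limit is the dimer model. Its monomer correlation on $\Z^2$ was determined by Dub\'edat \cite{Dub} by means of exact solvability. The use of reflection positivity in place of positivity of the measure in a Mermin--Wagner argument appears in the work of Taggi and Wu \cite{TW}, who state logarithmic bounds on averaged correlations for dimers and loop models on slabs. These works do not cover $\beta>0$, and their results are not used below.

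Without gauge fields, weakly interacting two-dimensional fermions can be analysed in great detail by the renormalisation group \cite{BFM,GMT}. Goto and Koma \cite{GK} proved symmetry breaking and constructed Goldstone modes in Hamiltonian Nambu--Jona-Lasinio models in higher dimensions. Fabbri and Goller \cite{FG} recently proved long-range order for two-dimensional lattice Gross--Neveu models, whose chiral symmetry is discrete.

\subsection{Definitions and main theorems}

Let $d\ge2$ and $\Lambda=\prod_{\mu=1}^d\Z/L_\mu\Z$, with $L_1,\dots,L_d\in4\mathbb N$. We set $H:=L_3\cdots L_d$, with $H=1$ if $d=2$, and $\epsilon_x:=(-1)^{x_1+\dots+x_d}$. The \textit{planar distance} $|x|$ is the larger of the distances of $x_1$ and $x_2$ from $0$ in their respective cycles.

\subsubsection{The model}

Let $G$ be a compact Lie group, possibly finite or trivial. We denote its irreducible unitary representations by $\sigma,\tau$, and their dimensions by $d_\sigma,d_\tau$.

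\begin{defn}[Regular plaquette weights]\label{def:regular}
A \textit{plaquette weight} is a function $w=\sum_\sigma d_\sigma w_\sigma\tr\sigma$ on $G$ with all $w_\sigma>0$ and $\sum_\sigma d_\sigma^2w_\sigma<\infty$. If $d\ge3$ we require $w$ to be real-valued. We call $w$ \textit{regular} if for every finite-dimensional representation $\rho$ there is a plaquette weight $\tilde w$ such that
\begin{equation}\label{eq:regular}
w_\tau+\frac{w_\sigma^2}{w_\tau}\le\tilde w_\sigma\qquad\text{whenever }\tau\subset\sigma\otimes\rho .
\end{equation}
\end{defn}

We check in the appendix that the usual actions are regular, namely:
\begin{enumerate}[(a)]
\item the \textit{Wilson weight} $w=\exp(\beta\re\tr\pi)$, where $\beta>0$ and $\pi$ is a faithful unitary representation;
\item for connected $G$, the \textit{heat kernel} $w_\sigma=e^{-tC_\sigma}$, where $t>0$ and $C_\sigma$ is the Casimir eigenvalue;
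\item for $d=2$ and $G=U(1)$, the \textit{Villain weight with $\theta$-term}, $w_j=e^{-t(j-j_0)^2}$ for $j\in\Z$, where $t>0$ and $j_0\in\mathbb R$ is the vacuum angle in units of a full turn.
\end{enumerate}

Each oriented edge carries a link variable $U_{xy}=U_{yx}^{-1}\in G$. For a plaquette $p=(x,x+e_\mu,x+e_\mu+e_\nu,x+e_\nu)$ with $\mu<\nu$, we let $U_p$ be the ordered product of the links around $p$.

Let $R$ be a unitary representation of $G$ on $\mathbb C^n$. Several flavours are described by a direct sum. Each site carries Grassmann variables $\psi_{x,i},\bpsi_{x,i}$, $1\le i\le n$, and we put $T_x:=\prod_i\bpsi_{x,i}\psi_{x,i}$. If $F$ is a polynomial in these variables whose coefficients are continuous functions of the links, $\int F$ denotes the Haar integral of the coefficient of $\prod_xT_x$ in $F$.

The staggered signs $\eta_{xy}=-\eta_{yx}$ are $\eta_{x,x+e_\mu}=(-1)^{x_1+\dots+x_{\mu-1}}$, with an extra factor $-1$ if $x_\mu=L_\mu-1$. The fermions are thus antiperiodic. For a four-fermion coupling $\kappa\ge0$ and a mass $m\in[0,1]$ we define
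\begin{align}
X_{xy}&:=\eta_{xy}\,\bpsi_xR(U_{xy})\psi_y+\eta_{yx}\,\bpsi_yR(U_{yx})\psi_x+\kappa\,\bpsi_x\psi_x\,\bpsi_y\psi_y,\notag\\
\W&:=\prod_pw(U_p)\prod_{\{x,y\}}e^{X_{xy}}\prod_xe^{m\bpsi_x\psi_x},\qquad Z:=\int\W,\qquad\langle F\rangle:=\frac1Z\int F\,\W.\label{eq:weight}
\end{align}
Sums and products over $\{x,y\}$ always run over the edges of $\Lambda$. Corollary \ref{cor:Z} shows that $Z>0$. The \textit{chiral condensate} is $\Sigma=\Sigma(m):=\langle\bpsi_0\psi_0\rangle$.

\begin{defn}[Symmetries and charges]
Let $Q=(Q_{+1},Q_{-1})$ be a pair of Hermitian $n\times n$ matrices commuting with $R$. For $a\in\mathbb R^\Lambda$, let $\alpha_a$ be the automorphism which fixes the links and maps
\[
\psi_x\mapsto e^{a_xQ_{\epsilon_x}}\psi_x,\qquad\bpsi_x\mapsto\bpsi_x\,e^{-a_xQ_{-\epsilon_x}}.
\]
We call $Q$ a \textit{symmetry} if $\alpha_aX_{xy}=X_{xy}$ for all edges and all constant $a$.

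A \textit{local observable} $O$ is a polynomial in the fermion variables and in matrix coefficients of the links, fixed on $\Z^d$ and read modulo the periods of $\Lambda$. Its translate by $x$ is $O_x$. It has \textit{charge} $q\in\mathbb R$ if $\alpha_aO=e^{qa}O$ for all constant $a$.
\end{defn}

If $\kappa=0$, every pair $Q$ is a symmetry. For $N_f$ copies of an irreducible representation these pairs generate the group $U(N_f)\times U(N_f)$. For every $\kappa$, the pairs with $Q_{+1}=Q_{-1}$ and the \textit{chiral symmetry} $Q_{\pm1}=\pm1$ are symmetries. Under the latter, $\bpsi_0\psi_0$ has charge $2$.

\subsubsection{Two dimensions and slabs}

\begin{thm}\label{thm:main}
Let $w$ be regular, let $\kappa\ge0$ and let $Q$ be a symmetry. Let $O,O'$ be local observables, and suppose that $O$ has charge $q\ne0$. There exist $\gamma>0$ and $C<\infty$ such that, for all $\Lambda$, $m\in[0,1]$ and $x\in\Lambda$,
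\begin{align}
|\langle O\rangle|&\le C\,m^{\gamma/H},\label{eq:main1}\\
|\langle O\,O'_x\rangle|&\le C\,\big(m+(1+|x|)^{-2}\big)^{\gamma/H}.\label{eq:main2}
\end{align}
For the Wilson weight and any $\beta_0>0$, the same $\gamma$ and $C$ can be used for all $\beta\ge\beta_0$.
\end{thm}

For fixed $H$, the first bound shows that the condensate vanishes when we let $L_1,L_2\to\infty$ and then $m\to0$. The second excludes long-range order at $m=0$. For $d=3$ the thickness $H$ is the inverse temperature in lattice units. Polynomial decay cannot be improved in this generality, since free massless fermions belong to the class.

Suppose now that $\kappa=0$ and $w\ge0$. The Dirac operator $D$, with blocks $D_{xy}=\eta_{xy}R(U_{xy})$ for neighbours $x,y$, is anti-Hermitian and anticommutes with $\epsilon$. If $i\lambda_j$ are its eigenvalues, then $\det(D+m)=\prod_j(m^2+\lambda_j^2)^{1/2}$. Hence $Z^{-1}\det(D+m)\prod_pw(U_p)\,dU$ is a probability measure, whose expectation we denote by $\mathbb E_m$. The next statement is the counterpart of \eqref{eq:main1} suggested by the Banks--Casher relation \cite{BC}.

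\begin{cor}\label{cor:dirac}
Let $\kappa=0$ and let $w\ge0$ be regular. Put $\mathcal N(\lambda):=\#\{j:|\lambda_j|\le\lambda\}$. There exist $\gamma>0$ and $C<\infty$ such that, for all $\Lambda$, $\lambda\in(0,1]$ and $m\in[0,\lambda/2]$,
\[
\mathbb E_m\,\mathcal N(\lambda)\le C\,|\Lambda|\,\lambda^{1+\gamma/H}.
\]
\end{cor}

\subsubsection{The pion in arbitrary dimension}

Let $\Gamma$ be a Hermitian matrix which commutes with $R$ and satisfies $\Gamma^2=1$, for instance $\Gamma=1$. The \textit{pion field} and its two-point function are
\[
P_x:=i\epsilon_x\,\bpsi_x\Gamma\psi_x,\qquad\G(x):=\langle P_0P_x\rangle,\qquad\hat\G(k):=\sum_xe^{ik\cdot x}\G(x),
\]
where $k_\mu\in(2\pi/L_\mu)\Z$. We write $\|\cdot\|_2$ for the Euclidean norm and for the Euclidean distance from $0$ on the torus.

\begin{thm}\label{thm:pion}
Let $\kappa=0$ and let $w\ge0$ be regular. There exist $c,C\in(0,\infty)$ such that the following holds for all $\Lambda$ and $m\in(0,1]$.
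\begin{enumerate}[(i)]
\item We have $\hat\G(0)=\Sigma/m$ and, for $k\ne0$ with $\max_\mu|k_\mu|\le\pi/2$,
\begin{equation}\label{eq:pion}
\frac\Sigma m-\frac{C\|k\|_2^2}{m^2}\le\hat\G(k)\le\frac{C}{\|k\|_2^2}.
\end{equation}
\item Let $R=R_0\oplus R_0$ and $\Gamma=1\oplus(-1)$. Then $\G\ge0$, and the second-moment mass, defined by $M^2:=\sum_x\G(x)\big/\sum_x\|x\|_2^2\,\G(x)$, satisfies
\[
M^2\ge c\,m\,\Sigma,\qquad\text{and}\qquad M^2\le C\,m/\Sigma\quad\text{if }L_1^{-2}\le m/\Sigma\le c.
\]
\end{enumerate}
\end{thm}

If $\Sigma$ stays bounded below as $\Lambda\uparrow\Z^d$ and then $m\to0$, the last condition holds in this limit, and $M^2\asymp m$.

\paragraph{Open problems.}
Our exponent is not sharp. In particular, we do not obtain the order $1/n$ suggested by \cite{Witten}. It would be interesting to prove a polynomial lower bound for the massless Schwinger model at every $\beta$. Our estimates are in lattice units and do not control the continuum limit. They also degenerate as $\beta\to0$, and the endpoint $\beta=0$ is not covered by Definition \ref{def:regular}.

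\subsection{Paper organisation and notation}

Section \ref{sect:half} rewrites the model so that every variable belongs to a site. Section \ref{sect:RP} develops reflection positivity in the form that we need. Section \ref{sect:GD} contains the main step, Gaussian domination for currents. The theorems are deduced in Section \ref{sect:proofs}, and the appendix treats the examples of regular weights.

\paragraph{Notation.}
Constants $c,C$ may change at each occurrence. They may depend on $d,G,R,w,\kappa,Q,\Gamma$ and on the observables, but never on $\Lambda$ or $m$. For Wilson weights with $\beta\ge\beta_0$, they depend on $\beta_0$ and not on $\beta$. A Grassmann polynomial is \textit{homogeneous} if it is even or odd. Even elements commute with all others.

\section{The half-link representation}\label{sect:half}

For each ordered pair of neighbours we introduce a variable $V_{xy}\in G$, which we attach to the site $x$, and we substitute
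\[
U_{xy}=V_{xy}V_{yx}^{-1}.
\]
If the $V_{xy}$ are independent and Haar distributed, so are the links. The integral $\int$ is therefore unchanged.

Let $\A$ be the algebra of Grassmann polynomials whose coefficients are continuous functions of $V$. For $S\subset\Lambda$, let $\A_S$ consist of those which involve only variables attached to $S$. We let $\|F\|$ be the sum of the supremum norms of the coefficients of $F$. Then $\|FF'\|\le\|F\|\|F'\|$ and $|\int F|\le\|F\|$. Since $\sigma_{ij}(U_{xy})=\sum_l\sigma_{il}(V_{xy})\overline{\sigma_{jl}(V_{yx})}$, a local observable is a finite sum of products of homogeneous elements of the algebras $\A_{\{x\}}$.

\begin{defn}[Reflections]
A \textit{reflection} is specified by a direction $\mu$ and an integer $0\le t<L_\mu$. It is the map $\theta$ which replaces $x_\mu$ by $2t-1-x_\mu$. It exchanges
\[
\Lambda_+:=\{x:x_\mu\in\{t,\dots,t+L_\mu/2-1\}\}\qquad\text{and}\qquad\Lambda_-:=\Lambda\setminus\Lambda_+.
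\]
An edge or plaquette is \textit{cut} if it meets both halves. We write $\A_\pm:=\A_{\Lambda_\pm}$.
\end{defn}

\begin{lem}[Signs]
For each reflection there are signs $s_x=s_{\theta x}$ such that
\begin{equation}\label{eq:signs}
\eta_{\theta y,\theta x}=s_xs_y\,\eta_{xy}\ \text{ for uncut edges},\qquad\eta_{x,\theta x}=s_x\ \text{ for cut edges with }x\in\Lambda_+.
\end{equation}
\end{lem}

\begin{proof}
For $t=0$ take $s_x=(-1)^{x_1+\dots+x_{\mu-1}}$. For an uncut edge in direction $\nu$, both $\eta_{\theta y,\theta x}/\eta_{xy}$ and $s_xs_y$ equal $-1$ if $\nu<\mu$ and $+1$ otherwise. The second identity is immediate if $x_\mu=L_\mu/2-1$. If $x_\mu=0$, the antiperiodic sign compensates for the reversed orientation.

For $t>0$ let $\zeta_x=-1$ if $0\le x_\mu<t$ and $\zeta_x=1$ otherwise. The signs $\zeta_x\zeta_y\eta_{xy}$ have their antiperiodic factor between the layers $t-1$ and $t$, so the same computation applies to them. It remains to multiply $s_x$ by $\zeta_x\zeta_{\theta x}$.
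\end{proof}

We define the antilinear map $\Theta:\A\to\A$ by $\Theta(FF')=\Theta F'\,\Theta F$ and
\[
\Theta\psi_{x,i}=s_x\bpsi_{\theta x,i},\qquad\Theta\bpsi_{x,i}=s_x\psi_{\theta x,i},\qquad(\Theta f)\big((V_{xy})\big)=\overline{f\big((V_{\theta x,\theta y})\big)}.
\]
It is an isometric involution, and $\Theta T_x=T_{\theta x}$. Writing $\int_+$ for the integral over the variables in $\Lambda_+$, we therefore have
\begin{equation}\label{eq:factor}
\int F\,\Theta F'=\int_+F\cdot\overline{\int_+F'}\qquad(F,F'\in\A_+).
\end{equation}
If $A'$ and $B'$ are both even or both odd, then $A'\Theta B'$ is even, and hence
\begin{equation}\label{eq:product}
(A\,\Theta B)(A'\,\Theta B')=AA'\,\Theta(BB').
\end{equation}
Since $\epsilon_{\theta x}=-\epsilon_x$ and the matrices $Q_{\pm1},\Gamma$ are Hermitian, we also find, by checking on the generators, that
\begin{equation}\label{eq:thetaalpha}
\Theta\,\alpha_a=\alpha_{-a\circ\theta}\,\Theta,\qquad\Theta P_x=P_{\theta x}.
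\end{equation}

We now introduce variables adapted to the cut. For a cut edge $\{x,\theta x\}$ put
\[
V_x:=V_{x,\theta x},\qquad\phi_x:=R(V_x)^{-1}\psi_x,\qquad\bphi_x:=\bpsi_xR(V_x).
\]
Let $\phi_x^I$ run over the $4^n$ ordered monomials in the components of $\phi_x$ and $\bphi_x$. The empty monomial is $1$ and the full one is $\pm T_x$. For a cut plaquette $p$, name its vertices in $\Lambda_+$ so that $(x,y,\theta y,\theta x)$ has the orientation of $p$, and put $u_p:=V_x^{-1}U_{xy}V_y$. Finally, let $e^\sigma_{ij}:=\sqrt{d_\sigma}\,\sigma_{ij}$ be the Peter--Weyl orthonormal basis of $L^2(G)$.

\begin{lem}[Factors of the weight]\label{lem:factors}
The map $\Theta$ sends the factor of $\W$ attached to a site, an uncut edge or an uncut plaquette to the factor attached to its mirror image. For a cut edge with $x\in\Lambda_+$, and for a cut plaquette $p$,
\begin{align}
e^{X_{x,\theta x}}&=k_x\,e^{\kappa\,\bpsi_x\psi_x\Theta(\bpsi_x\psi_x)},\qquad k_x:=\sum_I\phi_x^I\,\Theta\phi_x^I,\label{eq:cutedge}\\
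w(U_p)&=\sum_\sigma w_\sigma\sum_{i,j}e^\sigma_{ij}(u_p)\,\Theta\big(e^\sigma_{ij}(u_p)\big).\label{eq:cutplaq}
\end{align}
The statements about plaquettes hold for any plaquette weight.
\end{lem}

\begin{proof}
We have $\Theta(\bpsi_x\psi_x)=\bpsi_{\theta x}\psi_{\theta x}$ and $\Theta(\bpsi_xR(U_{xy})\psi_y)=s_xs_y\bpsi_{\theta y}R(U_{\theta y,\theta x})\psi_{\theta x}$. With \eqref{eq:signs} this settles sites and uncut edges. For uncut plaquettes we use $w(g^{-1})=\overline{w(g)}$. If $d=2$, the reflection reverses the orientation, which compensates for the complex conjugation. If $d\ge3$, then $w$ is real and orientations play no role.

For a cut edge, $\Theta\phi_{x,i}=s_x\bphi_{\theta x,i}$ and $\Theta\bphi_{x,i}=s_x\phi_{\theta x,i}$. By \eqref{eq:signs}, the quadratic part of $X_{x,\theta x}$ is
\[
s_x(\bphi_x\phi_{\theta x}-\bphi_{\theta x}\phi_x)=\sum_i\big(\bphi_{x,i}\,\Theta\bphi_{x,i}+\phi_{x,i}\,\Theta\phi_{x,i}\big).
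\]
Its exponential is $k_x$ by \eqref{eq:product}. For a cut plaquette, $U_p$ is conjugate to $u_p(u_p')^{-1}$, where $u_p'=V_{\theta x}^{-1}U_{\theta x,\theta y}V_{\theta y}$ is the mirror image of $u_p$. This gives \eqref{eq:cutplaq}.
\end{proof}

\section{Reflection positivity and its consequences}\label{sect:RP}

We shall modify the factors which cross the reflection planes. This section gives a version of the Cauchy--Schwarz inequality which allows for such modifications.

\subsection{Reflection positivity}

\begin{defn}[Positivity and domination]
Fix a reflection. An element of $\A$ is \textit{positive} if it is a norm limit of finite sums $\sum_iA_i\Theta A_i$ with homogeneous $A_i\in\A_+$. We write $k\prec k'$ if the pair $(k,k')$ is a norm limit of pairs of finite sums
\[
\Big(\sum_iA_i\,\Theta B_i,\ \sum_iA_i\,\Theta A_i\Big)\qquad\text{satisfying}\qquad\sum_iA_i\,\Theta A_i=\sum_iB_i\,\Theta B_i,
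\]
where for each $i$ the elements $A_i,B_i\in\A_+$ are both even or both odd.
\end{defn}

\begin{prop}[Reflection positivity]\label{prop:RP}
The following hold for every reflection.
\begin{enumerate}[(i)]
\item If $k$ is positive, then $k\prec k$. If $k\prec k'$ and $k''$ is positive, then $k\prec k'+k''$.
\item Products of positive elements are positive. If $k_1\prec k_1'$ and $k_2\prec k_2'$, then $k_1k_2\prec k_1'k_2'$.
\item If $k\prec k'$ and $F,F'\in\A_+$, then
\begin{equation}\label{eq:CS}
\Big|\int F\,k\,\Theta F'\Big|^2\le\int F\,k'\,\Theta F\cdot\int F'\,k'\,\Theta F',
\end{equation}
and both factors on the right are non-negative.
\end{enumerate}
\end{prop}

\begin{proof}
By continuity it suffices to consider finite sums. For (i), take $B_i=A_i$ for the first claim. For the second, write $k''=\sum_jC_j\Theta C_j$ and append the pairs $(C_j,0)$ and $(0,C_j)$ to the list $(A_i,B_i)$. Part (ii) follows from \eqref{eq:product}. For (iii), \eqref{eq:factor} gives
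\[
\int Fk\,\Theta F'=\sum_i\int_+FA_i\cdot\overline{\int_+F'B_i},
\]
while the two factors on the right of \eqref{eq:CS} are $\sum_i|\int_+FA_i|^2$ and $\sum_i|\int_+F'B_i|^2$.
\end{proof}

By Lemma \ref{lem:factors}, all cut factors of $\W$ are positive. In particular $Z\ge0$.

\subsection{A comparison principle}

\begin{prop}[Dominated substitutions]\label{prop:compare}
For each edge or plaquette $z$, let $\mathcal M_z$ be a finite set of even elements involving only the variables at the vertices of $z$. Assume the following for every reflection. If $z$ is uncut, then $\Theta\mathcal M_z=\mathcal M_{\theta z}$. If $z$ is cut, then $k\prec\W_z$ for all $k\in\mathcal M_z$, where $\W_z$ is the factor of $\W$ attached to $z$.

If $\W'$ is obtained from $\W$ by replacing some factors $\W_z$ by elements of $\mathcal M_z$, then $|\int\W'|\le Z$.
\end{prop}

\begin{proof}
We may assume that the maximum of $|\int\W'|$ is positive. Choose a maximiser with the smallest number $N$ of substitutions. If $N>0$, choose a reflection which cuts a substituted edge or plaquette. By Proposition \ref{prop:RP},
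\[
\Big|\int\W'\Big|^2\le\int\W'_+\cdot\int\W'_-,
\]
where $\W'_\pm$ agrees with $\W'$ on $\Lambda_\pm$, is the mirror image of this on the other half, and has the original cut factors. Both are therefore maximisers. Together they contain fewer than $2N$ substitutions, a contradiction. Hence $N=0$.
\end{proof}

\begin{cor}[Lower bound on the partition function]\label{cor:Z}
Let $w_{\mathbf 1}$ be the coefficient of the trivial representation. Then
\[
Z\ge\prod_pw_{\mathbf 1}\qquad\text{and}\qquad Z\ge\Big|\int\prod_pw(U_p)\,dU\Big|.
\]
\end{cor}

\begin{proof}
Take $\mathcal M_{\{x,y\}}=\{1,T_xT_y\}$ and $\mathcal M_p=\{w_{\mathbf 1}\}$. When cut, each of these elements is one of the positive terms in the expansion of \eqref{eq:cutedge} or \eqref{eq:cutplaq}. Thus Proposition \ref{prop:compare} applies, by Proposition \ref{prop:RP}(i). Substitute $T_xT_y$ on the edges of a perfect matching and $1$ on all other edges. The Grassmann integral then equals $1$. The two bounds follow by replacing all, respectively none, of the plaquette factors.
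\end{proof}

\section{Gaussian domination for currents}\label{sect:GD}

This section contains the main argument. From now on $w$ is regular.

\subsection{Twisting a plaquette}

Fix a reflection and a cut plaquette $p$, with vertices $x,y\in\Lambda_+$ named as in Section \ref{sect:half}. Let $\mathfrak g$ be the Grassmann algebra on $4n$ generators, with the scalar product for which the monomials are orthonormal. Let $\mathfrak h\subset L^2(G)\otimes\mathfrak g$ be the linear span of the products of a function $e^\sigma_{ij}$ and a monomial. These products form an orthonormal basis $(e_l)$, and $\mathfrak h$ is an algebra. Substituting $u_p$ for the group variable and the components of $\phi_x,\bphi_x,\phi_y,\bphi_y$ for the generators gives a parity-preserving homomorphism $\iota:\mathfrak h\to\A_+$.

\begin{lem}[Twists are of second order]\label{lem:twist}
Let $(f_b)_{b\in[-1,1]}$ be a $C^2$ curve of even elements in a finite-dimensional subspace of $\mathfrak h$, with $f_0=1$. There exist a representation $\rho$ and a constant $C$, depending only on the curve, such that for $\tilde w$ as in \eqref{eq:regular} and $|b|\le1$,
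\begin{equation}\label{eq:twist}
\iota(f_b)\;w(U_p)\,k_xk_y\;\Theta\iota(f_{-b})\ \prec\ \big(w+Cb^2\tilde w\big)(U_p)\,k_xk_y.
\end{equation}
Likewise, if $f_b$ is a $C^2$ curve of even polynomials in $\phi_x,\bphi_x$ with constant coefficients and $f_0=1$, then
\begin{equation}\label{eq:twistedge}
f_b\,k_x\,\Theta f_{-b}\ \prec\ (1+Cb^2)\,k_x.
\end{equation}
\end{lem}

\begin{proof}
We prove \eqref{eq:twist}. The same proof, with $\mathfrak h$ the Grassmann algebra on $2n$ generators and $W=\tilde W=1$ below, gives \eqref{eq:twistedge}.

\textit{Step 1: band operators.} Choose a self-conjugate representation $\rho$ which contains the trivial one, such that the coefficients of all elements of our subspace are linear combinations of matrix coefficients of $\rho$. Write $\sigma\sim\tau$ if $\tau\subset\sigma\otimes\rho$. This relation is reflexive and symmetric. It implies $d_\sigma/d_\rho\le d_\tau\le d_\rho d_\sigma$, so that each $\sigma$ has at most $d_\rho^2$ neighbours.

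Let $\Pi_\sigma$ be the orthogonal projection onto $\operatorname{span}\{e^\sigma_{ij}\}\otimes\mathfrak g$, and put
\[
W:=\sum_\sigma w_\sigma\Pi_\sigma,\qquad\tilde W:=\sum_\sigma\tilde w_\sigma\Pi_\sigma.
\]
All real powers of $W$ are defined on $\mathfrak h$. Call a bounded operator $S$ a \textit{band operator} if $\Pi_\tau S\Pi_\sigma=0$ unless $\sigma\sim\tau$. Multiplication by an element of our subspace is a band operator, and so is its adjoint. We use the same symbol for an element and for multiplication by it.

A band operator satisfies $\|\Pi_\tau S\xi\|^2\le\|S\|^2\sum_{\sigma\sim\tau}\|\Pi_\sigma\xi\|^2$. Hence, by \eqref{eq:regular}, for $\xi\in\mathfrak h$,
\begin{equation}\label{eq:band}
\begin{split}
\|W^{1/2}S\xi\|^2+\|W^{-1/2}SW\xi\|^2&\le\|S\|^2\sum_\sigma\sum_{\tau\sim\sigma}\Big(w_\tau+\frac{w_\sigma^2}{w_\tau}\Big)\|\Pi_\sigma\xi\|^2\\
&\le d_\rho^2\,\|S\|^2\,(\xi,\tilde W\xi).
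\end{split}
\end{equation}

\textit{Step 2: an operator inequality.} Write $f_b=1+bg+b^2r_b$, with $r_b$ bounded uniformly in $b$. Then
\[
W_b:=f_bWf_{-b}^*=W+bY+b^2Y_b,\qquad Y:=gW-Wg^*,
\]
where $Y_b$ is a sum of six terms $S^*WS'$ with uniformly bounded band operators $S,S'$. Let $\xi,\xi'\in\mathfrak h$. By \eqref{eq:band},
\[
|(\xi,Y_b\xi')|\le C(\xi,\tilde W\xi)+C(\xi',\tilde W\xi'),\qquad\|W^{-1/2}Y\xi'\|^2\le C(\xi',\tilde W\xi').
\]
The operator $Y$ is anti-Hermitian, so $\re(\xi',Y\xi')=0$. Therefore
\[
2b\re(\xi,Y\xi')=2b\re(\xi-\xi',Y\xi')\le\big(\xi-\xi',W(\xi-\xi')\big)+b^2\|W^{-1/2}Y\xi'\|^2.
\]
Adding $2\re(\xi,W\xi')$ cancels the cross term on the right. We obtain
\[
2\re(\xi,W_b\xi')\le(\xi,N\xi)+(\xi',N\xi'),\qquad N:=W+Cb^2\tilde W.
\]
Since $\xi'$ may be replaced by $-\xi'$, this says that
\begin{equation}\label{eq:block}
\begin{pmatrix}N&W_b\\W_b^*&N\end{pmatrix}\ge0\qquad\text{on }\mathfrak h\oplus\mathfrak h.
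\end{equation}

\textit{Step 3: from operators to elements of $\A$.} For an operator $B$ with finitely many non-zero matrix entries, put
\[
\mathbf k(B):=\sum_{l,l'}B_{ll'}\,\iota(e_l)\,\Theta\iota(e_{l'}).
\]
For a rank-one operator this gives $\mathbf k(\xi\,\xi'^*)=\iota(\xi)\,\Theta\iota(\xi')$. By \eqref{eq:product}, \eqref{eq:cutedge} and \eqref{eq:cutplaq}, the two sides of \eqref{eq:twist} are thus
\begin{equation}\label{eq:sides}
\sum_\sigma w_\sigma\,\mathbf k(f_b\Pi_\sigma f_{-b}^*)\qquad\text{and}\qquad\sum_\sigma(w_\sigma+Cb^2\tilde w_\sigma)\,\mathbf k(\Pi_\sigma).
\end{equation}

Let $\Pi$ be a finite sum of distinct projections $\Pi_\sigma$. The compression of \eqref{eq:block} by $\Pi\oplus\Pi$ is a finite non-negative matrix which preserves parity. It can therefore be written as $\sum_iv_iv_i^*$, where $v_i=(\xi_i,\xi_i')$ and $\xi_i,\xi_i'$ have the same parity. With $A_i=\iota(\xi_i)$ and $B_i=\iota(\xi_i')$ we get
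\[
\mathbf k(\Pi W_b\Pi)=\sum_iA_i\Theta B_i,\qquad\mathbf k(\Pi N\Pi)=\sum_iA_i\Theta A_i=\sum_iB_i\Theta B_i.
\]
It remains to let $\Pi$ increase to the identity. Since $\sum_{i,j}|e^\tau_{ij}|^2=d_\tau^2$ pointwise, we have $\|\mathbf k(\Pi_\tau B\Pi_{\tau'})\|\le Cd_\tau d_{\tau'}\|B\|$. Consequently $\|\mathbf k(\Pi f_b\Pi_\sigma f_{-b}^*\Pi)\|\le Cd_\sigma^2$, uniformly in $\Pi$. By dominated convergence, $\mathbf k(\Pi W_b\Pi)$ and $\mathbf k(\Pi N\Pi)$ converge in norm to the two sums in \eqref{eq:sides}.
\end{proof}

A first consequence is Gaussian domination for the pion field.

\begin{cor}\label{cor:IR}
If $h\in\mathbb R^\Lambda$ satisfies $|h_x-h_y|\le1$ on all edges, then
\[
\Big|\Big\langle\exp\sum_{\{x,y\}}(h_x-h_y)(P_x-P_y)\Big\rangle\Big|\le\exp\Big(C\sum_{\{x,y\}}(h_x-h_y)^2\Big).
\]
\end{cor}

\begin{proof}
Let $\mathcal M_{\{x,y\}}$ consist of the elements $(1+Cb^2)^{-1}e^{b(P_x-P_y)}e^{X_{xy}}$, where $b$ runs over all increments of $h$ along oriented edges, and let $\mathcal M_p=\emptyset$. On a cut edge, $P_x=i\epsilon_x\bphi_x\Gamma\phi_x$ and $e^{b(P_x-P_{\theta x})}=e^{bP_x}\Theta e^{-bP_x}$. The assumptions of Proposition \ref{prop:compare} now follow from \eqref{eq:thetaalpha} and \eqref{eq:twistedge}.
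\end{proof}

\subsection{Statement and proof of the Gaussian domination bound}

Fix a symmetry $Q$. The \textit{blocks} of $\Lambda$ are the cubes $\prod_\mu\{2j_\mu,2j_\mu+1\}$. For $a\in\mathbb R^\Lambda$, let $\W_a$ be obtained from $\W$ by replacing every $X_{xy}$ by $\alpha_aX_{xy}$. The mass terms are left unchanged.

\begin{thm}[Gaussian domination for currents]\label{thm:GD}
There exists $K\in[1,\infty)$, independent of $\Lambda$ and $m$, with the following property. Let $a$ be constant on each block, with $|a_x-a_y|\le1$ on all edges. Let $S\subset\Lambda$, and let $F_x\in\A_{\{x\}}$, $x\in S$, be homogeneous. Then
\[
\Big|\int\prod_{x\in S}F_x\ \W_a\Big|\le Z\,\exp\Big(K\sum_{\{x,y\}}(a_x-a_y)^2\Big)\prod_{x\in S}K\|F_x\|.
\]
For Wilson weights, $K$ can be chosen uniformly in $\beta\ge\beta_0$.
\end{thm}

\begin{proof}
\textit{Step 1: geometry.} Call an edge \textit{inner} if it lies in a block, and \textit{outer} otherwise. We use only the reflections with $t$ odd. Since $L_\mu/2$ is even, they map blocks to blocks and cut only inner edges. Their halves are unions of the \textit{cells} $\prod_\mu\{2j_\mu-1,2j_\mu\}$.

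A \textit{gate} is a plaquette with vertices
\[
x,\ x+e_\nu,\ x+e_\mu,\ x+e_\nu+e_\mu,\qquad\text{where }\mu\equiv\nu+1\ (\mathrm{mod}\ d),\quad x_\nu\text{ is odd},\quad x_\mu\text{ is even}.
\]
Its two edges in direction $\nu$ are outer and join the same two blocks. Its other two edges are inner. Every outer edge lies in exactly one gate, and every gate meets exactly two cells. Our reflections map gates to gates. A reflection in direction $\mu$ cuts only gates with $\nu\equiv\mu-1$, and each cut edge lies in exactly one of them.

Let $X^b_{xy}$ be the image of $X_{xy}$ under $\alpha_{b\mathbf 1_{\{y\}}}$. Since $Q$ is a symmetry, and by \eqref{eq:thetaalpha},
\begin{equation}\label{eq:Xb}
\alpha_aX_{xy}=X_{xy}^{a_y-a_x},\qquad X^b_{xy}=X^{-b}_{yx},\qquad\Theta X^b_{xy}=X^{-b}_{\theta x,\theta y}\ \text{ for uncut edges}.
\end{equation}
For a gate $p$ with parallel outer edges $(x,y)$ and $(x',y')$, put
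\[
E_p(b):=\exp\big(X^b_{xy}+X^b_{x'y'}\big).
\]
Then $\W_a$ is obtained from $\W$ by replacing each $E_p(0)$ by $E_p(b_p)$, where $b_p=a_y-a_x=a_{y'}-a_{x'}$.

\textit{Step 2: a cut gate.} Suppose that $p$ is cut, with $x,y\in\Lambda_+$, $x'=\theta x$ and $y'=\theta y$. By \eqref{eq:Xb},
\[
E_p(b)=E_p(0)\;e^{X^b_{xy}-X_{xy}}\;\Theta e^{X^{-b}_{xy}-X_{xy}},
\]
and $E_p(0)=e^{X_{xy}}\Theta e^{X_{xy}}$ is positive. We have $\bpsi_xR(U_{xy})\psi_y=\bphi_xR(u_p^{\pm1})\phi_y$, the sign depending on the orientation of $p$, and the matrices $Q_{\pm1}$ commute with $R$. Hence $e^{X^b_{xy}-X_{xy}}=\iota(f_b)$ for a smooth curve $f_b$ of even elements of $\mathfrak h$, with $f_0=1$. The exponential is a polynomial of bounded degree, so this curve lies in a finite-dimensional subspace.

Only finitely many curves occur, according to $\eta_{xy}$, $\epsilon_x$ and the orientation. Lemma \ref{lem:twist} and Proposition \ref{prop:RP} therefore provide a single plaquette weight $v$, a positive linear combination of weights $\tilde w$, such that for every cut gate and $|b|\le1$,
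\begin{equation}\label{eq:gate}
w(U_p)\,E_p(b)\,k_xk_y\ \prec\ (w+b^2v)(U_p)\,E_p(0)\,k_xk_y.
\end{equation}

\textit{Step 3: decorations.} Let $K\ge1$ be a constant to be chosen. A \textit{decoration} $\omega$ replaces the factor $w(U_p)E_p(0)$ of each gate by one of
\[
\underbrace{w(U_p)E_p(0)}_{\text{plain}},\qquad\underbrace{K^{-1}v(U_p)E_p(0)}_{\text{marked}},\qquad\underbrace{(1+Kb^2)^{-1}w(U_p)E_p(b)}_{\text{twisted, }0<|b|\le1}.
\]
It also declares some sites to be marked, and inserts at each marked site $x$ a homogeneous element of $\A_{\{x\}}$ of norm at most $1/K$. Let $z(\omega)$ be the modulus of the resulting integral. It does not depend on the order of the insertions. The \textit{plain decoration}, which has neither marks nor twists, has $z=Z$. After normalising the $F_x$, the theorem follows from
\begin{equation}\label{eq:goal}
z(\omega)\le Z\qquad\text{for every decoration }\omega.
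\end{equation}

We start from a crude bound. If $\omega$ has $N(\omega)$ marked sites and gates, then
\begin{equation}\label{eq:crude}
z(\omega)\le C_1^{|\Lambda|}K^{-N(\omega)}Z,
\end{equation}
with $C_1$ independent of $K$. Indeed, there are at most $C|\Lambda|$ factors, each has norm at most $C$, the marked ones have norm at most $C/K$, and $Z\ge c^{|\Lambda|}$ by Corollary \ref{cor:Z}.

For Wilson weights we argue as follows to obtain uniformity in $\beta\ge\beta_0$. By Proposition \ref{prop:examples} we may take $|v|\le Cw$ pointwise. Estimating only the fermionic factors and the insertions gives $z(\omega)\le C_1^{|\Lambda|}K^{-N(\omega)}\int\prod_pw(U_p)\,dU$. The second bound of Corollary \ref{cor:Z} then yields \eqref{eq:crude}.

We now fix $K>C_1^{2^{d+1}}$.

\textit{Step 4: reflecting a decoration.} Fix a reflection and a decoration $\omega$. An \textit{offspring} of $\omega$ is a decoration obtained as follows. We keep the sites and uncut gates of one half, and put their images under $\Theta$ on the other half. We keep the cut gates which are plain or marked. We make each cut twisted gate either plain or marked.

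Apply \eqref{eq:CS}, using \eqref{eq:gate} for the cut twisted gates. This is possible because distinct cut gates use distinct factors $k_x$, and all remaining cut factors are positive. Since
\[
\frac{w+b^2v}{1+Kb^2}=\frac1{1+Kb^2}\,w+\frac{Kb^2}{1+Kb^2}\,\frac vK,
\]
we find
\begin{equation}\label{eq:offspring}
z(\omega)^2\le\Big(\sum_{\omega_+}\lambda(\omega_+)\,z(\omega_+)\Big)\Big(\sum_{\omega_-}\lambda(\omega_-)\,z(\omega_-)\Big).
\end{equation}
Here $\omega_\pm$ runs over the offspring which keep $\Lambda_\pm$. In each sum the coefficients $\lambda$ are strictly positive and add up to one.

\textit{Step 5: maximisation.} The maps $\Theta$ generate a finite group, because they act by signed permutations of the variables, combined with conjugation and reversal of products. A given decoration therefore has finitely many descendants. Let $\Omega$ consist of this decoration, its descendants and the plain decoration. We maximise $z$ over $\Omega$. The maximum is at least $Z>0$, and by \eqref{eq:offspring} every offspring of a maximiser is a maximiser.

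Suppose that some maximiser is not plain. If it has a twisted gate, a reflection cutting this gate produces an offspring with a marked gate. In any case there is thus a maximiser with a mark.

Call a cell marked if it contains a marked site or meets a marked gate. In an offspring, the marked cells of the kept half remain marked, and their mirror images are marked too. Suppose that all cells in a box $I_1\times\dots\times I_d$ of cells are marked, and that the interval $I_\mu$ is not the whole cycle. Reflect in a plane at one end of $I_\mu$ and keep the half on the side of $I_\mu$. The offspring has a marked box in which $I_\mu$ is replaced by an interval of $\min\{2|I_\mu|,L_\mu/2\}$ cells.

Starting from a single marked cell, we reach in finitely many steps a maximiser $\omega$ in which all $2^{-d}|\Lambda|$ cells are marked. Then $N(\omega)\ge2^{-d-1}|\Lambda|$, and \eqref{eq:crude} gives $z(\omega)<Z$. This is a contradiction. The plain decoration is therefore the only maximiser, which proves \eqref{eq:goal}.
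\end{proof}

\section{Coleman--Mermin--Wagner theorem}\label{sect:proofs}

We now combine Theorem \ref{thm:GD} with a change of variables. The automorphism $\alpha_a$ preserves the degree at each site and multiplies $T_x$ by $\exp(a_x\epsilon_x\tr(Q_{+1}-Q_{-1}))$. A block contains equally many even and odd sites. Hence
\begin{equation}\label{eq:jacobian}
\int\alpha_aF=\int F\qquad\text{if $a$ is constant on each block.}
\end{equation}
We write $\bar y$ for the site with even coordinates in the block of $y$.

\subsection{Decay of the condensate and of correlations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\ell\ge1$ such that $O$ and $O'$ involve only sites $y$ with $|y|\le\ell$. Let $r$ satisfy
\begin{equation}\label{eq:r}
r\ge\ell+2,\qquad Hmr^2\le1,\qquad r\le|x|-\ell-1.
\end{equation}
For \eqref{eq:main1} we take $O'=1$ and drop the last condition. For $\delta\in(0,1]$ define
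\[
a_y:=-\operatorname{sign}(q)\,\delta\,\max\Big\{0,\ \log\frac r{\max\{|\bar y|,\ell+1\}}\Big\}.
\]
This function is constant on blocks. It equals $a_0$ on the support of $O$ and vanishes on the support of $O'_x$. For neighbours $y,y'$ we have $|a_y-a_{y'}|\le\delta$ and $|a_y-a_{y'}|\le C\delta/(1+|y|)$. There are at most $8(j+1)H$ sites with $|y|=j$. Therefore
\begin{equation}\label{eq:energy}
\sum_{\{y,y'\}}(a_y-a_{y'})^2\le CH\delta^2\log r.
\end{equation}

Define the even element $g_y\in\A_{\{y\}}$ by $\alpha_ae^{m\bpsi_y\psi_y}=(1+g_y)\,e^{m\bpsi_y\psi_y}$. It vanishes if $a_y=0$. The exponentials are polynomials of degree $n$ and $m\le1$, so $\|g_y\|\le Cm\,e^{C_2|a_y|}$ for some constant $C_2$. If $C_2\delta\le1$, then
\begin{equation}\label{eq:mass}
\sum_y\|g_y\|\le Cm\sum_{|y|\le r+1}\frac r{1+|y|}\le CHmr^2\le C.
\end{equation}

By \eqref{eq:jacobian},
\[
Z\,\langle O\,O'_x\rangle=\int\alpha_a(O\,O'_x\,\W)=e^{qa_0}\int O\,O'_x\prod_y(1+g_y)\,\W_a.
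\]
The element $O\,O'_x$ is a sum of at most $C$ products of homogeneous single-site elements. Each product has at most $C$ factors, of norm at most $C$. We expand $\prod_y(1+g_y)$, merge factors at the same site and apply Theorem \ref{thm:GD} to each term. By \eqref{eq:energy} and \eqref{eq:mass},
\[
|\langle O\,O'_x\rangle|\le C\,e^{qa_0}\exp\Big(K\sum_{\{y,y'\}}(a_y-a_{y'})^2\Big)\prod_y\big(1+K\|g_y\|\big)\le C\,r^{-|q|\delta+C_3H\delta^2}.
\]
Take $\delta=\delta_0/H$ with $\delta_0:=\min\{1,1/C_2,|q|/(2C_3)\}$, and put $\gamma:=|q|\delta_0/4$. Then
\[
|\langle O\,O'_x\rangle|\le C\,r^{-2\gamma/H}.
\]

The largest $r$ allowed by \eqref{eq:r} gives
\[
|\langle O\,O'_x\rangle|\le C\big(Hm+(1+|x|)^{-2}\big)^{\gamma/H},\qquad|\langle O\rangle|\le C(Hm)^{\gamma/H}.
\]
For the second bound at $m=0$ we let $r\to\infty$. If no $r$ is allowed, the corresponding power is bounded below by a positive constant, and the bound follows from Theorem \ref{thm:GD} with $a=0$. Since $H^{\gamma/H}\le e^\gamma$, this proves \eqref{eq:main1} and \eqref{eq:main2}. The constants depend on $w$ only through $K$, which gives the uniformity in $\beta$.
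\end{proof}

In the rest of the section $\kappa=0$ and $w\ge0$. A translation of $\Lambda$ changes the signs $\eta_{xy}$ into $\zeta_x\zeta_y\eta_{xy}$ for some $\zeta\in\{\pm1\}^\Lambda$. Indeed, for the translation by $e_\mu$ one takes $\zeta_x=(-1)^{x_{\mu+1}+\dots+x_d}$ and moves the antiperiodic factor as in Section \ref{sect:half}. The law of $D$ is thus translation invariant up to conjugation by $\zeta$. In particular $\langle\bpsi_x\psi_x\rangle=\Sigma$ and $\langle P_xP_y\rangle=\G(y-x)$ for all $x,y$.

\begin{proof}[Proof of Corollary \ref{cor:dirac}]
Write $Z(m)$ for the partition function at mass $m$. By \eqref{eq:main1},
\[
\log\frac{Z(\lambda)}{Z(m)}=|\Lambda|\int_m^\lambda\Sigma(t)\,dt\le C|\Lambda|\,\lambda^{1+\gamma/H}.
\]
The ratio $(\lambda^2+\lambda_j^2)/(m^2+\lambda_j^2)$ is at least $1$ for all $j$, and at least $8/5$ if $|\lambda_j|\le\lambda$. Hence
\[
\frac{Z(\lambda)}{Z(m)}\ge\mathbb E_m\frac{\det(D+\lambda)}{\det(D+m)}\ge\mathbb E_m\,(8/5)^{\mathcal N(\lambda)/2},
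\]
and Jensen's inequality concludes the proof.
\end{proof}

\subsection{Bounds on the pion mass}

\begin{proof}[Proof of Theorem \ref{thm:pion}]
\textit{The value at $k=0$.} Let $S:=(D+m)^{-1}$. Its blocks commute with $\Gamma$, and $S^*=\epsilon S\epsilon$. The Wick rule gives
\begin{equation}\label{eq:wick}
\Sigma=\mathbb E_m\tr S_{00},\qquad\G(y-x)=\mathbb E_m\tr\big(S_{xy}(S_{xy})^*\big)-\mathbb E_m(t_xt_y),
\end{equation}
where $t_x:=\epsilon_x\tr(\Gamma S_{xx})$ is real. In particular, $\G$ is real and even.

We have $SS^*=(m^2-D^2)^{-1}$ and $S=(m-D)SS^*$. The operator $DSS^*$ anticommutes with $\epsilon$, so its diagonal blocks vanish and $S_{xx}=m(SS^*)_{xx}$. Thus $\Sigma>0$, and the first term of $\G$ in \eqref{eq:wick} sums to $\Sigma/m$. Moreover,
\[
m\sum_xt_x=\operatorname{Tr}(\epsilon\Gamma)+\operatorname{Tr}\big(\epsilon\Gamma D^2(m^2-D^2)^{-1}\big)=0,
\]
because moving one factor $D$ around the last trace changes its sign. Hence $\hat\G(0)=\Sigma/m$. The first term of $\G$ is pointwise non-negative, and $\mathbb E_m(t_0t_x)$ has a non-negative Fourier transform. It follows that
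\begin{equation}\label{eq:max}
\hat\G(k)\le\hat\G(0)\qquad\text{for all }k.
\end{equation}

\textit{The upper bound in \eqref{eq:pion}.} Apply Corollary \ref{cor:IR} to $\pm th$, average over the sign and compare the terms of order $t^2$ as $t\to0$. With $\Delta$ the lattice Laplacian, this gives
\[
\sum_{x,y}\overline{(\Delta h)_x}\,\G(y-x)\,(\Delta h)_y\le C\sum_{\{x,y\}}|h_x-h_y|^2
\]
for real $h$. The inequality extends to complex $h$ by adding real and imaginary parts. The choice $h_x=e^{ik\cdot x}$ yields $\hat\G(k)\sum_\mu(1-\cos k_\mu)\le C$, as required.

\textit{The lower bound in \eqref{eq:pion}.} Use the symmetry $Q_{\pm1}=\pm\Gamma$, and let $a$ be constant on blocks. By \eqref{eq:jacobian},
\[
\frac1Z\int\W_a=\frac1Z\int\alpha_{-a}\W_a=\Big\langle\exp\Big(m\sum_x\big[(\cosh2a_x-1)\,\bpsi_x\psi_x+i\sinh(2a_x)\,P_x\big]\Big)\Big\rangle.
\]
We apply Theorem \ref{thm:GD}, without insertions, to $\pm ta$ and expand as before. Using $\Sigma=m\hat\G(0)$ we obtain
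\[
2m^2\Big(\hat\G(0)\sum_x|a_x|^2-\sum_{x,y}\overline{a_x}\,\G(y-x)\,a_y\Big)\le K\sum_{\{x,y\}}|a_x-a_y|^2,
\]
first for real and then for complex block-constant $a$. Take $a_x=e^{ik\cdot\bar x}$. The right side is at most $2K|\Lambda|\,\|k\|_2^2$. The left side equals
\[
2m^2|\Lambda|\sum_{k'}\big(\hat\G(0)-\hat\G(k')\big)\,|\hat a(k')|^2,\qquad\hat a(k'):=\frac1{|\Lambda|}\sum_xa_xe^{-ik'\cdot x}.
\]
All terms are non-negative by \eqref{eq:max}, and $|\hat a(k)|^2=\prod_\mu\cos^2(k_\mu/2)\ge2^{-d}$. Keeping only $k'=k$ gives $\hat\G(0)-\hat\G(k)\le2^dK\|k\|_2^2/m^2$. This proves (i).

\textit{Two flavours.} In case (ii), $S$ is the direct sum of two equal operators. Hence $t_x=0$ and $\G\ge0$. Represent sites by coordinates with $|x_\mu|\le L_\mu/2$, so that $1-\cos(2\pi x_\mu/L_\mu)\ge8x_\mu^2/L_\mu^2$. The lower bound in \eqref{eq:pion} at $k=(2\pi/L_\mu)e_\mu$ gives $\sum_xx_\mu^2\,\G(x)\le C/m^2$. Summing over $\mu$, we get $M^2\ge c\,m\Sigma$.

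Finally, let $C_4$ be the constant in \eqref{eq:pion}. Let $k_1$ be the smallest positive multiple of $2\pi/L_1$ with $k_1^2\ge2C_4m/\Sigma$. If $L_1^{-2}\le m/\Sigma\le c$ with $c$ small enough, then $k_1^2\le Cm/\Sigma$ and $k_1\le\pi/2$. The upper bound in \eqref{eq:pion} gives $\hat\G(k_1e_1)\le\frac12\hat\G(0)$. Therefore
\[
\tfrac12\hat\G(0)\le\sum_x(1-\cos k_1x_1)\,\G(x)\le\tfrac12k_1^2\sum_x\|x\|_2^2\,\G(x),
\]
that is, $M^2\le k_1^2\le Cm/\Sigma$.
\end{proof}

\section{Appendix}

\subsection{Regularity of the standard actions}

\begin{prop}\label{prop:examples}
The weights (a), (b), (c) listed after Definition \ref{def:regular} are regular. For the Wilson weight with $\beta\ge\beta_0$, one can take for $\tilde w$ the Wilson weight at $\beta+1$ multiplied by a constant independent of $\beta$. In particular, $0\le\tilde w\le Cw$ pointwise.
\end{prop}

\begin{proof}
For the Wilson weight let $\Phi:=\pi\oplus\bar\pi$, and let $n_k(\sigma)$ be the multiplicity of $\sigma$ in $\Phi^{\otimes k}$. Expanding the exponential gives
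\[
d_\sigma w_\sigma=\sum_{k\ge0}c_k\,n_k(\sigma),\qquad c_k:=\frac{(\beta/2)^k}{k!}.
\]
Since $\pi$ is faithful, every irreducible representation occurs in a tensor power of $\Phi$; this is a standard consequence of the Stone--Weierstrass theorem. Hence $w_\sigma>0$. Also $\sum_\sigma d_\sigma^2w_\sigma=w(1)<\infty$.

Let $\tau\subset\sigma\otimes\rho$. Then $\tau\subset\sigma\otimes\Phi^{\otimes j}$ for some $j$ bounded in terms of $\rho$. As $\Phi$ is self-conjugate, also $\sigma\subset\tau\otimes\Phi^{\otimes j}$. Consequently
\[
n_k(\sigma)\le n_{k+j}(\tau),\qquad n_k(\tau)\le n_{k+j}(\sigma),\qquad C^{-1}\le d_\sigma/d_\tau\le C.
\]
Let primes denote quantities at $\beta+1$, so that $c_k'=(1+1/\beta)^kc_k$. From
\[
\frac{c_k}{c_{k+j}}=2^jj!\binom{k+j}j\beta^{-j}\le2^jj!\,(1+1/\beta)^{k+j}
\]
we get $c_k\le Cc'_{k+j}$ and $c_k^2/c_{k+j}\le Cc_k'$, uniformly in $\beta\ge\beta_0$. The first inequality gives
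\[
d_\tau w_\tau\le C\sum_kc'_{k+j}\,n_{k+j}(\sigma)\le Cd_\sigma w'_\sigma.
\]
The second, together with the Cauchy--Schwarz inequality, gives
\[
(d_\sigma w_\sigma)^2\le\sum_kc_{k+j}\,n_k(\sigma)\cdot\sum_k\frac{c_k^2}{c_{k+j}}\,n_k(\sigma)\le d_\tau w_\tau\cdot Cd_\sigma w_\sigma'.
\]
This proves \eqref{eq:regular} with $\tilde w=Cw'$. Moreover, $w'\le e^{\dim\pi}w$ pointwise.

In cases (b) and (c) we have $w_\sigma=e^{-t\ell_\sigma^2}$, with $\ell_\sigma=\sqrt{C_\sigma}$ and $\ell_j=|j-j_0|$ respectively. If $\tau\subset\sigma\otimes\rho$, then $|\ell_\sigma-\ell_\tau|$ is bounded in terms of $\rho$. In case (b) this is the triangle inequality for the generators of a tensor product, applied to $\tau\subset\sigma\otimes\rho$ and to $\sigma\subset\tau\otimes\bar\rho$. Hence $w_\tau+w_\sigma^2/w_\tau\le Ce^{-t\ell_\sigma^2/2}$, and we may take for $\tilde w$ a multiple of the same weight at $t/2$.
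\end{proof}

\end{document}
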